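\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\logit}{\operatorname{logit}}

\title{The accuracy of Pareto sampling: The sharp rate and constant for its inclusion probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Surveys often select a fixed number $n$ of units or clusters with prescribed probabilities $\lambda_i$. Pareto sampling does so with one random number per unit and a single sort, but its true inclusion probabilities $\pi_i$ only approximate the $\lambda_i$. Ros\'en proved that the relative error is $O(\log n/\sqrt n)$ under regularity conditions, while numerical work has long indicated that it is far smaller. We determine the true rate. With $d=\sum_i\lambda_i(1-\lambda_i)$, we show that
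\[
|\pi_i-\lambda_i|\le 12\,\lambda_i(1-\lambda_i)/d^2
\]
for every population and every unit, with no regularity conditions. The exponent 2 cannot be improved, and the best constant as $d\to\infty$ is $1/(3\sqrt3)$. We also give the leading term of the error, and a closed-form update of the design that reduces the error to order $d^{-3}$. Finally, every other smooth order sampling scheme has errors of exact order $1/n$ on some populations. Pareto sampling is therefore the only such scheme whose error is always of smaller order.
\end{abstract}

\section{Introduction}

In many surveys, units such as firms, schools or communities are drawn without replacement with probabilities proportional to a measure of size. Order sampling is among the simplest ways to do this \cite{Rosen97a,Rosen97b}. Each unit receives an independent ranking variable, and the $n$ units with the smallest values form the sample. Sequential Poisson sampling \cite{Ohlsson}, successive sampling and Pareto sampling \cite{Saavedra,Rosen97b} are all of this form. They have a fixed sample size, and samples can be coordinated over time by reusing the random numbers.

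The price is that the true inclusion probabilities $\pi_i$ differ from their targets $\lambda_i$. Since the usual estimators weight by $1/\lambda_i$, they are biased, and the size of the bias depends on how close $\pi_i/\lambda_i$ is to one. Ros\'en \cite{Rosen00} studied this problem and proved, under regularity conditions, that
\begin{equation}\label{eq:rosen}
\max_i|\pi_i/\lambda_i-1|=O(\log n/\sqrt n)
\end{equation}
for the three schemes above. For Pareto sampling, computations with Aires' algorithm \cite{Aires} show errors much smaller than \eqref{eq:rosen} suggests \cite{AiresRosen}. Bondesson, Traat and Lundqvist \cite{BTL} and Lundqvist \cite{Lundqvist} explained this through the closeness of the Pareto design to Sampford's design \cite{Sampford}, whose inclusion probabilities are exact. Their Laplace approximations point to corrections of order $d^{-2}$, where $d=\sum_i\lambda_i(1-\lambda_i)$, and they proposed adjusted parameters on this basis. To our knowledge, these approximations have not been accompanied by error bounds, and no bound of this order has been proved.

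In this paper we settle the question of the rate. After defining the designs (Section~\ref{sec:model}), we derive an exact expression for $\pi_i-\lambda_i$ under Pareto sampling. It yields a finite-sample bound of order $d^{-2}$, the leading term, the sharp asymptotic constant, and an update of the design with error of order $d^{-3}$ (Section~\ref{sec:pareto}). We then show that the gain is specific to the Pareto shape (Section~\ref{sec:other}), describe the consequences for estimation (Section~\ref{sec:bias}), and give a numerical illustration (Section~\ref{sec:example}). All proofs are in the Appendices.

Some of our tools are standard. Integrating over the sample threshold is the usual way to compute probabilities under order sampling \cite{Aires,TBM}. Exponential tilting of independent Bernoulli variables and the scale $d$ are central to H\'ajek's theory of rejective sampling \cite{Hajek}. We also use Darroch's theorem on the mode of a sum of Bernoulli variables \cite{Darroch}. The new step is to write the error as a weighted covariance of two sequences that are each nearly constant, plus one small term. This exposes two cancellations before any approximation is made.

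As a running example, consider the first stage of a household survey in which $n$ of $N$ communities are selected with probabilities proportional to their populations. Some communities are very small and others are nearly certain to be selected. We therefore want guarantees that allow the $\lambda_i$ to be arbitrarily close to zero or one.

\section{General order sampling model}\label{sec:model}

Let $\lambda_1,\ldots,\lambda_N\in(0,1)$ be targets whose sum $n$ is an integer, so that $1\le n\le N-1$. Write
\[
v(x)=x(1-x),\qquad v_i=v(\lambda_i),\qquad d=\sum_{i=1}^N v_i .
\]
If $\max_i\lambda_i\le\lambda^*<1$, then $(1-\lambda^*)n\le d\le n$.

\subsection{Shapes and ranking variables}

A \emph{shape} is a continuous distribution function $G$ on $\mathbb R$ that is twice continuously differentiable, with $G'>0$, on the interval where $0<G<1$. Given independent uniform variables $U_1,\ldots,U_N$, define
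\begin{equation}
Q_i=G^{-1}(U_i)-G^{-1}(\lambda_i).
\end{equation}
The sample consists of the $n$ units with the smallest $Q_i$, and $\pi_i$ is the probability that it contains unit $i$. These ranking variables are the logarithms of Ros\'en's. An increasing affine change of the argument of $G$ does not alter the design.

It is convenient to describe a shape by $\varphi(x)=G'(G^{-1}(x))$ for $0<x<1$. Sequential Poisson sampling has $\varphi(x)=x$, and successive sampling has $\varphi(x)=-(1-x)\log(1-x)$. Pareto sampling has logistic $G$, so that $\varphi(x)=x(1-x)$ and $Q_i=\logit U_i-\logit\lambda_i$.

\subsection{The leave-one-out threshold}

Let $T_i$ be the $n$th smallest of the variables $Q_k$, $k\ne i$. Unit $i$ is selected when $Q_i<T_i$, and $T_i$ is independent of $Q_i$. With $p_i(t)=\Prob(Q_i\le t)$, we have
\begin{equation}\label{eq:loo}
\pi_i=\E\,p_i(T_i),\qquad p_i(0)=\lambda_i .
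\end{equation}
In regular cases $T_i$ fluctuates on the scale $d^{-1/2}$, which is roughly the size of the bound \eqref{eq:rosen}. Any improvement must come from cancellation in the expectation.

\section{Inclusion probabilities under Pareto sampling}\label{sec:pareto}

Throughout this section, $G$ is logistic and
\[
D_i=\frac{\pi_i-\lambda_i}{\lambda_i(1-\lambda_i)} .
\]
The quantity $|D_i|$ bounds the relative errors of both $\pi_i$ and $1-\pi_i$.

\subsection{An exact expression for the error}

Let $B_1,\ldots,B_N$ be independent Bernoulli variables with means $\lambda_1,\ldots,\lambda_N$ and sum $S$. Superscripts denote omitted terms; for example, $S^{ik}=S-B_i-B_k$. Define
\begin{equation}\label{eq:defs}
z_k(t)=1-\lambda_k+\lambda_ke^t,\qquad
g_k(t)=\frac{e^t-1}{z_k(t)},\qquad
h(t)=\frac{e^{nt}}{\prod_{k=1}^N z_k(t)} .
\end{equation}
For distinct $i,k,l$, put
\[
q_{ik}=\Prob(S^{ik}=n-1),\qquad
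\Delta_{ikl}=\Prob(S^{ikl}=n-1)-\Prob(S^{ikl}=n-2).
\]
Finally, let $V_i=d-v_i$, $\bar q_i=V_i^{-1}\sum_{k\ne i}v_kq_{ik}$, and $\Gamma_{kl}=\int_{\mathbb R} h\,g_kg_l\,dt$.

\begin{proposition}\label{prop:exact}
For every unit $i$,
\begin{equation}\label{eq:exact}
D_i=-\frac1{2V_i}\sum_{\substack{k,l\ne i\\ k\ne l}}v_kv_l(\lambda_k-\lambda_l)^2\,\Delta_{ikl}\,\Gamma_{kl}
+\frac{\bar q_iv_i}{d}\sum_{l=1}^Nv_l(\lambda_i-\lambda_l)\,\Gamma_{il}.
\end{equation}
\end{proposition}

The proof is in Appendix A. We will see that $\Delta_{ikl}$ and $\Gamma_{kl}$ are $O(d^{-3/2})$ and that $\bar q_i$ is $O(d^{-1/2})$. Both terms in \eqref{eq:exact} are thus $O(d^{-2})$.

\subsection{A finite-sample bound}

\begin{theorem}\label{thm:bound}
For every $N$, every vector of targets and every unit $i$,
\[
|\pi_i-\lambda_i|\le\lambda_i(1-\lambda_i)\min\Big\{3,\ \frac{12}{d^2}\Big\}.
\]
If $d\ge50$, the constant $12$ may be replaced by $3$.
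\end{theorem}

The proof is in Appendix B. When the targets are bounded away from one, Theorem~\ref{thm:bound} improves \eqref{eq:rosen} to $O(n^{-2})$. In the running example, it applies equally to the smallest and the largest communities.

\subsection{The leading term and the sharp constant}

Let $\Lambda$ be a random variable that takes the value $\lambda_k$ with probability $v_k/d$. Put $m=\E\Lambda$ and
\begin{equation}\label{eq:b}
b(x)=x(1-x)(x-m)+\E\big[(\Lambda-m)^2(\Lambda+x-1)\big].
\end{equation}

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that, whenever $d\ge1$,
\[
\Big|D_i-\frac{b(\lambda_i)}{d^2}\Big|\le\frac{C}{d^3}\qquad\text{for all }i.
\]
\item[(b)] We always have $|b(x)|\le1/(3\sqrt3)$ on $[0,1]$. Moreover,
\[
\lim_{d_0\to\infty}\ \sup\ d^2\,\frac{|\pi_i-\lambda_i|}{\lambda_i(1-\lambda_i)}=\frac1{3\sqrt3},
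\]
where the supremum is over all populations with $d\ge d_0$ and all their units.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are proved in Appendices C and D. The rate $d^{-2}$ is attained in ordinary populations. If half of the targets equal $a$ and half equal $1-a$, then $m=1/2$ and
\begin{equation}\label{eq:half}
b(a)=\frac{2a-1}{8},
\end{equation}
which is nonzero unless all targets are equal.

\subsection{Updating the design}

The leading term can be computed in one pass through the population, and it can be removed by a shift on the logit scale.

\begin{corollary}\label{cor:update}
Select the $n$ units with the smallest values of
\[
\logit U_i-\logit\lambda_i+b(\lambda_i)/d^2 ,
\]
and let $\tilde\pi_i$ be the resulting inclusion probabilities. There is an absolute constant $C'$ such that, whenever $d\ge1$,
\[
|\tilde\pi_i-\lambda_i|\le C'\lambda_i(1-\lambda_i)/d^{3}\qquad\text{for all }i.
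\]
\end{corollary}

The proof is in Appendix D. Adjusting the Pareto parameters is an idea of \cite{BTL,Lundqvist}. The corollary identifies an adjustment that cancels the whole leading term and bounds the remainder.

\section{Order sampling with other shapes}\label{sec:other}

We now ask whether another shape could be as accurate. Two distinct target values are enough to answer this. Fix $a\ne a'$ in $(0,1)$ and $\alpha\in(0,1)$. Consider populations with $N\to\infty$ in which every target is $a$ or $a'$, the targets sum to an integer, and the proportion equal to $a$ tends to $\alpha$. Such sequences exist for every $\alpha$ when $a$ and $a'$ are rational. Put
\[
A=\alpha\varphi(a)+(1-\alpha)\varphi(a'),\qquad
\delta=\alpha v(a)+(1-\alpha)v(a').
\]

\begin{theorem}\label{thm:shape}
For any shape $G$, the inclusion probability $\pi_a$ of a unit with target $a$ satisfies
\begin{equation}\label{eq:shape}
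N(\pi_a-a)\longrightarrow
\frac{(1-\alpha)\varphi(a)\varphi(a')}{A^2}
\Big[a-a'+\frac{\delta}{2A}\big\{\varphi'(a)-\varphi'(a')\big\}\Big].
\end{equation}
The limit vanishes for all rational $a\ne a'$ and all $\alpha$ if and only if $G$ defines Pareto sampling.
\end{theorem}

The proof is in Appendix E. In these populations $n$, $d$ and $N$ have the same order. Hence every shape other than Pareto has errors of exact order $1/n$ along some sequence. Ros\'en \cite{Rosen97b} showed that the Pareto shape minimizes the asymptotic variance of the usual estimator. Theorem~\ref{thm:shape} shows that it is also the unique best shape for the accuracy of the inclusion probabilities.

\section{Consequences for estimation}\label{sec:bias}

In the running example, let $y_i$ be the total of some outcome in community $i$, and let $Y=\sum_iy_i$. Suppose that $\hat y_i$ is an unbiased estimator of $y_i$, based on subsampling that is independent of the first stage. The usual estimator of $Y$ is $\hat Y=\sum_{i\in s}\hat y_i/\lambda_i$, where $s$ is a Pareto sample. The standard approximation to its first-stage variance is
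\[
\tau^2=\min_{R\in\mathbb R}\sum_{i=1}^Nv_i\,(y_i/\lambda_i-R)^2,
\]
up to a factor $N/(N-1)$ \cite{Rosen97b}.

Since $\sum_i(\pi_i-\lambda_i)=0$, the bias of $\hat Y$ equals $\sum_iv_iD_i(y_i/\lambda_i-R)$ for every $R$. Theorem~\ref{thm:bound} and the Cauchy--Schwarz inequality give the first bound below, and taking $R=0$ gives the second.

\begin{corollary}
For every population and every outcome, $|\E\hat Y-Y|\le12\,d^{-3/2}\tau$. If all $y_i\ge0$, then also $|\E\hat Y-Y|\le12\,d^{-2}\,Y$.
\end{corollary}

No moment or regularity condition on the outcome is needed.

\section{Numerical illustration}\label{sec:example}

Suppose that half of the communities have target $2/3$ and half have target $1/3$, so that $n=N/2$ and $d=2N/9$. Table~\ref{tab} evaluates the leading terms given by \eqref{eq:half} and \eqref{eq:shape}.

\begin{table}[ht]
\centering\small
\caption{Leading term of $\pi_i-\lambda_i$ for a unit with target $2/3$. The entries are values of the asymptotic formulas.}\label{tab}
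\begin{tabular}{llll}
\toprule
Design & Leading term & $N=300$ & $N=3000$\\
\midrule
Sequential Poisson & $0.148/N$ & $4.9\times10^{-4}$ & $4.9\times10^{-5}$\\
Successive & $0.0446/N$ & $1.5\times10^{-4}$ & $1.5\times10^{-5}$\\
Pareto & $3/(16N^2)$ & $2.1\times10^{-6}$ & $2.1\times10^{-8}$\\
\bottomrule
\end{tabular}
\end{table}

The Pareto formula is informative even at $N=2$. There the exact inclusion probability is $\rho(\rho-1-\log\rho)/(\rho-1)^2$ with $\rho=4$. The exact error is $0.0505$, and the leading term is $0.0469$.

\section{Concluding remarks}

The relative error of the inclusion probabilities under Pareto sampling is of order $d^{-2}$, uniformly over populations and units, and the sharp asymptotic constant is $1/(3\sqrt3)$. No other smooth shape achieves an error of smaller order than $1/n$ in general.

Some questions remain. The finite-sample constant in Theorem~\ref{thm:bound} is not optimized. For shapes other than Pareto, we have treated only populations with two target values, which suffices for the comparison but is not a uniform upper bound. It would also be useful to have analogous finite-sample bounds for joint inclusion probabilities, which govern variance estimation.

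\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A - Proof of Proposition~\ref{prop:exact}}

For the logistic shape, $p_k(t)=\lambda_ke^t/z_k(t)$. Direct calculation gives
\begin{equation}\label{eq:basic}
p_k-\lambda_k=v_kg_k,\qquad
p_k'=p_k(1-p_k)=\frac{v_ke^t}{z_k^2},\qquad
g_k-g_l=-(\lambda_k-\lambda_l)g_kg_l .
\end{equation}
Each $g_k$ is bounded and has the sign of $t$. Since $1\le n\le N-1$, the function $h$ decays exponentially at both ends. Put $c=-\log h$. Then $c(0)=0$ and
\begin{equation}\label{eq:cprime}
c'=\sum_kp_k-n=\sum_kv_kg_k,\qquad c''=\sum_kp_k(1-p_k).
\end{equation}

The indicators $1\{Q_l\le t\}$ are exponential tilts of the $B_l$. The probability that exactly $n-1$ of those with $l\ne i,k$ equal one is therefore
\[
q_{ik}\,e^{(n-1)t}\Big/\prod_{l\ne i,k}z_l=q_{ik}\,e^{-t}h\,z_iz_k .
\]
Multiplying by $p_k'$ and summing over $k$, the density of $T_i$ is
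\[
\sum_{k\ne i}v_kq_{ik}\,h\,z_i/z_k .
\]
By \eqref{eq:loo} and \eqref{eq:basic}, $D_i=\E g_i(T_i)$. As $g_iz_i/z_k=g_k$, we obtain
\begin{equation}\label{eq:DJ}
D_i=\sum_{k\ne i}v_kq_{ik}J_k,\qquad J_k=\int h\,g_k\,dt .
\end{equation}

Three identities now apply. First, by \eqref{eq:cprime},
\begin{equation}\label{eq:zero}
\sum_{k=1}^Nv_kJ_k=\int c'e^{-c}\,dt=0 .
\end{equation}
Second, \eqref{eq:basic} gives $J_k-J_l=-(\lambda_k-\lambda_l)\Gamma_{kl}$. Third, conditioning on $B_l$ gives $q_{ik}=\Prob(S^{ikl}=n-1)-\lambda_l\Delta_{ikl}$, and hence
\[
q_{ik}-q_{il}=(\lambda_k-\lambda_l)\Delta_{ikl}.
\]

Write \eqref{eq:DJ} as a weighted covariance plus a product of means:
\[
D_i=\frac1{2V_i}\sum_{k,l\ne i}v_kv_l(q_{ik}-q_{il})(J_k-J_l)+\bar q_i\sum_{k\ne i}v_kJ_k .
\]
The first term is the first term of \eqref{eq:exact}. Using \eqref{eq:zero} twice,
\[
\sum_{k\ne i}v_kJ_k=-v_iJ_i=-\frac{v_i}d\sum_lv_l(J_i-J_l)=\frac{v_i}d\sum_lv_l(\lambda_i-\lambda_l)\Gamma_{il},
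\]
which gives the second term. \qed

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B - Proof of Theorem~\ref{thm:bound}}

\begin{lemma}\label{lem:h}
For all $t$, $c(t)\ge d\,t^2/(2+|t|)$. The integral of $h$ over either half-line is at most $\sqrt{\pi/(2d)}+1/d$, and
\[
\int h\,(c')^2\,dt\le\sqrt{2\pi d}+4 .
\]
\end{lemma}

\begin{proof}
Since $z_k\le\max(1,e^t)$, we have $c''\ge de^{-|t|}$. Also $c(0)=c'(0)=0$, so
\[
c(t)\ge d\big(|t|-1+e^{-|t|}\big)\ge \frac{d\,t^2}{2+|t|},
\]
using $e^{-s}\ge(2-s)/(2+s)$ for $s\ge0$. Thus $c(t)\le w$ implies $|t|\le\sqrt{2w/d}+w/d$. Integrating this bound against $e^{-w}dw$ on $(0,\infty)$ proves the claim about the half-lines.

Integration by parts gives $\int h(c')^2=\int h\,c''$. The differences $p_k-\lambda_k$ all have the same sign and $v$ is 1-Lipschitz on $[0,1]$, so $c''\le d+|c'|$. In the increasing variable $y=c'(t)$, this gives
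\[
c\ge\int_0^{|y|}\frac{u}{d+u}\,du\ge\frac{y^2}{2(d+|y|)} .
\]
Hence $c\le w$ implies $|y|\le\sqrt{2dw}+2w$, and
\[
\int h\,c''\,dt=\int e^{-c}\,dy\le2\int_0^\infty\big(\sqrt{2dw}+2w\big)e^{-w}dw=\sqrt{2\pi d}+4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:q}
If $d>1$, then
\[
q_{ik}\le0.63\,(d-\tfrac12)^{-1/2},\qquad |\Delta_{ikl}|\le3.1\,(d-\tfrac34)^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $P$ be the probability function of a sum of independent Bernoulli variables with variance $\sigma^2$, and let $\chi$ be its characteristic function. Each factor of $|\chi(\theta)|^2$ has the form $1-4v_k\sin^2(\theta/2)$. Therefore
\begin{equation}\label{eq:chi}
|\chi(\theta)|\le\exp(-2\sigma^2\theta^2/\pi^2),\qquad|\theta|\le\pi .
\end{equation}
Put $\Delta(j)=P(j)-P(j-1)$. Fourier inversion and $|1-e^{i\theta}|\le|\theta|$ give
\[
\max_jP(j)\le\frac{\sqrt{\pi/8}}{\sigma}\le\frac{0.63}{\sigma},\qquad
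M:=\max_j|\Delta(j+1)-\Delta(j)|\le\frac{\pi^{5/2}}{8\sqrt2\,\sigma^3}\le\frac{1.55}{\sigma^3}.
\]
The variance of $S^{ik}$ is at least $d-1/2$, which proves the first claim.

Now let $P$ be the probability function of $S^{ikl}$. Its variance is at least $d-3/4$ and its mean lies in $(n-3,n)$. The probability function of a sum of independent Bernoulli variables is unimodal and has a mode within distance one of the mean \cite{Darroch}. So $P$ has a mode $j^*$ with $n-3\le j^*\le n$, and $\Delta(j^*)\ge0\ge\Delta(j^*+1)$. If $n-1\le j^*$, then
\[
0\le\Delta(n-1)\le\Delta(n-1)-\Delta(j^*+1)\le2M .
\]
Otherwise, $0\le-\Delta(n-1)\le\Delta(j^*)-\Delta(n-1)\le2M$.
\end{proof}

\paragraph{The case $d>2$.}
A distribution on $[0,1]$ has variance at most $1/4$. So for nonnegative weights $a_k$,
\[
\sum_{k,l}a_ka_l(\lambda_k-\lambda_l)^2\le\tfrac12\Big(\sum_ka_k\Big)^2 .
\]
Apply this with $a_k=v_k|g_k(t)|$, whose sum is $|c'(t)|$. Since $g_kg_l\ge0$, Lemmas~\ref{lem:h} and~\ref{lem:q} bound the absolute value of the first term of \eqref{eq:exact} by
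\[
\frac{0.775\,(\sqrt{2\pi d}+4)}{(d-\frac14)(d-\frac34)^{3/2}} .
\]
For the second term, integration by parts gives
\[
v_i\Big|\sum_lv_l(\lambda_i-\lambda_l)\Gamma_{il}\Big|
\le v_i\int h\,g_ic'\,dt=\int h\,p_i'\,dt\le\frac14\Big(\sqrt{\frac{2\pi}d}+\frac2d\Big).
\]
Combining these bounds,
\[
d^2|D_i|\le
\frac{0.775\,(\sqrt{2\pi}+4d^{-1/2})}{(1-\frac1{4d})(1-\frac3{4d})^{3/2}}
+\frac{0.63\,(\sqrt{2\pi}+2d^{-1/2})}{4(1-\frac1{2d})^{1/2}} .
\]
The right side decreases in $d$. It is less than $10.3$ at $d=2$ and less than $2.9$ at $d=50$. Since $12/d^2<3$ for $d>2$, the theorem holds in this case.

\paragraph{The case $d\le2$.}
It suffices to show $|D_i|\le3$. The complement of a Pareto sample is a Pareto sample with targets $1-\lambda_k$. Passing to it preserves $d$ and changes the sign of $D_i$, so we only need $D_i\le3$.

If $\lambda_i\ge1/2$, then $\pi_i\le1$ gives $D_i\le1/\lambda_i\le2$. Suppose $\lambda_i<1/2$. Since $S-n$ is integer valued with mean zero,
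\[
\Prob(S^i\le n-1)\le2\,\Prob(S\le n-1)\le\E|S-n|\le\E(S-n)^2=d .
\]
For $t\ge0$, exponential tilting gives $\Prob(T_i>t)\le\Prob(S^i\le n-1)\,e^{-t}h\,z_i$. Also $g_i(0)=0$, $g_i'=e^t/z_i^2$, and $z_i\ge1$ for $t\ge0$. Therefore
\[
D_i=\E g_i(T_i)\le\int_0^\infty g_i'(t)\,\Prob(T_i>t)\,dt
\le d\int_0^\infty h\,dt\le1+\sqrt{\pi d/2}<3 .
\]
This completes the proof. \qed

\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}
\section*{Appendix C - Proof of Theorem~\ref{thm:sharp}(a)}

In this appendix and the next, all implied constants are absolute. By Theorem~\ref{thm:bound} and the boundedness of $b$, we may assume that $d$ exceeds any fixed constant.

\begin{lemma}\label{lem:laplace}
For large $d$, $\Gamma_{kl}=\sqrt{2\pi}\,d^{-3/2}\{1+O(1/d)\}$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:cprime} shows that $|c'''|$ and $|c''''|$ are at most $c''$, and $c''\le de^{|t|}$. For $|t|\le d^{-1/3}$, Taylor's theorem gives
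\begin{align*}
h(t)&=e^{-dt^2/2}\big\{1-c'''(0)t^3/6+O(dt^4+d^2t^6)\big\},\\
g_k(t)g_l(t)&=t^2\big\{1+(1-\lambda_k-\lambda_l)t+O(t^2)\big\}.
\end{align*}
In the product, the odd terms integrate to zero. The other corrections are bounded by a multiple of $t^2e^{-dt^2/2}(t^2+dt^4+d^2t^6)$, whose integral is $O(d^{-5/2})$. On $|t|>d^{-1/3}$, use $|g_kg_l|\le e^{2|t|}$ and $c(t)\ge dt^2/(2+|t|)$. That region contributes less than any power of $1/d$.
\end{proof}

\begin{lemma}\label{lem:llt}
Let $P$ be the probability function of a sum of independent Bernoulli variables with mean $\mu$, variance $\sigma^2\ge1$ and third cumulant $\kappa$. For integers $j$ with $|j-\mu|\le3$,
\begin{align*}
P(j)&=(2\pi\sigma^2)^{-1/2}\{1+O(\sigma^{-2})\},\\
P(j)-P(j-1)&=-\frac1{\sqrt{2\pi}\,\sigma^3}\Big(j-\frac12-\mu+\frac{\kappa}{2\sigma^2}\Big)+O(\sigma^{-5}).
\end{align*}
\end{lemma}

\begin{proof}
The second derivative of $\log(1-\lambda+\lambda e^{i\theta})$ is $-v(\lambda)e^{i\theta}/(1-\lambda+\lambda e^{i\theta})^2$. So its derivatives of orders two to five are $O(v(\lambda))$ on $|\theta|\le1$. The real part of $\log\chi$ is even and the imaginary part is odd. Hence $|\kappa|\le\sigma^2$ and, for $|\theta|\le1$,
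\[
\log|\chi(\theta)|=-\frac{\sigma^2\theta^2}2+O(\sigma^2\theta^4),\qquad
\arg\chi(\theta)=\mu\theta-\frac{\kappa\theta^3}6+O(\sigma^2|\theta|^5).
\]
Fourier inversion gives
\begin{align*}
P(j)&=\frac1{2\pi}\int_{-\pi}^{\pi}\operatorname{Re}\big\{\chi(\theta)e^{-ij\theta}\big\}\,d\theta,\\
P(j)-P(j-1)&=\frac1\pi\int_{-\pi}^{\pi}\operatorname{Im}\big\{\chi(\theta)e^{-i(j-1/2)\theta}\big\}\sin(\theta/2)\,d\theta .
\end{align*}
By \eqref{eq:chi}, the range $|\theta|>\sigma^{-2/3}$ contributes less than any power of $1/\sigma$. On the remaining range, the first integrand is
\[
e^{-\sigma^2\theta^2/2}\{1+O(\theta^2+\sigma^2\theta^4+\sigma^4\theta^6)\}.
\]
With $x=j-1/2-\mu$, the second is
\[
\tfrac12e^{-\sigma^2\theta^2/2}\big\{-x\theta^2-\kappa\theta^4/6+O(\theta^4+\sigma^2\theta^6+\sigma^4\theta^8+\sigma^6\theta^{10})\big\}.
\]
Integrating proves both statements.
\end{proof}

The sum $S^{ikl}$ has mean $n-\lambda_i-\lambda_k-\lambda_l$, variance $d+O(1)$, and third cumulant $d(1-2m)+O(1)$. Lemma~\ref{lem:llt} with $j=n-1$, applied to $S^{ikl}$ and to $S^{ik}$, gives
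\[
\Delta_{ikl}=-\frac{\lambda_i+\lambda_k+\lambda_l-1-m+O(1/d)}{\sqrt{2\pi}\,d^{3/2}},\qquad
\bar q_i=\frac{1+O(1/d)}{\sqrt{2\pi d}} .
\]
Insert these and Lemma~\ref{lem:laplace} into \eqref{eq:exact}. The omitted pairs with $k=i$ or $l=i$ have total weight $O(1/d)$ under the weights $v_kv_l/d^2$. If $\Lambda'$ is an independent copy of $\Lambda$, we obtain
\[
d^2D_i=\tfrac12\E\big[(\Lambda-\Lambda')^2(\lambda_i+\Lambda+\Lambda'-1-m)\big]+v_i(\lambda_i-m)+O(1/d).
\]
Let $s_r=\E(\Lambda-m)^r$. Then $\E(\Lambda-\Lambda')^2=2s_2$ and $\E[(\Lambda-\Lambda')^2(\Lambda+\Lambda'-2m)]=2s_3$. The first term above is therefore
\[
s_2(\lambda_i+m-1)+s_3=\E\big[(\Lambda-m)^2(\Lambda+\lambda_i-1)\big],
\]
and $d^2D_i=b(\lambda_i)+O(1/d)$. \qed

\setcounter{equation}{0}
\renewcommand{\theequation}{D.\arabic{equation}}
\section*{Appendix D - The sharp constant and the updated design}

Expanding $v$ about $m$ gives
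\begin{equation}\label{eq:vmom}
\E v(\Lambda)=v(m)-s_2,\qquad \E[v(\Lambda)(m-\Lambda)]=(2m-1)s_2+s_3 .
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:sharp}(b).}
Replacing $(x,\Lambda)$ by $(1-x,1-\Lambda)$ changes the sign of $b$, so it is enough to bound $b$ from above. Put $u=x-m$ and $r=m-u$. By \eqref{eq:vmom},
\begin{align}
b(x)&=u\{v(x)+s_2\}+\E[v(\Lambda)(m-\Lambda)]\label{eq:b1}\\
&=u\{v(x)+v(m)\}+\E[v(\Lambda)(r-\Lambda)].\label{eq:b2}
\end{align}
We use two further facts. First,
\[
v(x)+v(m)=\tfrac12\{1-u^2-(x+m-1)^2\}.
\]
Second, $v(\Lambda)(m-\Lambda)\le(1-\Lambda)m^2/4$, so that
\[
\E[v(\Lambda)(m-\Lambda)]\le\frac{m^2(1-m)}4\le\frac1{27}.
\]

If $u\le0$, then \eqref{eq:b1} gives $b(x)\le1/27$. If $0\le u\le1/3$, then \eqref{eq:b1} and $s_2\le v(m)$ give
\[
b(x)\le\frac{u(1-u^2)}2+\frac1{27}\le\frac5{27}<\frac1{3\sqrt3}.
\]
Now let $u\ge1/3$. If $r\le0$, the last term of \eqref{eq:b2} is nonpositive. If $r>0$, that term is at most $r^2/4$. In that case $x+m-1=2r+3u-1\ge2r$, so the first term is at most $u(1-u^2)/2-2ur^2$, and $2ur^2\ge r^2/4$. For either sign of $r$,
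\[
b(x)\le\frac{u(1-u^2)}2\le\frac1{3\sqrt3}.
\]
Together with part (a), this gives the upper bound in the limit.

For the lower bound, let $x^*=(1+1/\sqrt3)/2$. For an integer $k\ge3$, take $K$ units with target $1/k$, $L$ units with target $1-1/k$, and one unit each with targets $x^*$ and $1-x^*$. Choose $K$ and $L$ to be multiples of $k$, so that the targets sum to an integer. Let $k\to\infty$ with $(K+L)/k\to\infty$ and $L/(K+L)\to1-x^*$.

Then $d\to\infty$, and $\Lambda$ converges in law to a Bernoulli variable with mean $1-x^*$. At $x=x^*$, the last term of \eqref{eq:b2} tends to zero, $x+m-1\to0$, and $u\to1/\sqrt3$. Hence $b(x^*)\to1/(3\sqrt3)$, and part (a) completes the proof. \qed

\paragraph{Proof of Corollary~\ref{cor:update}.}
Define $\tilde\lambda_i$ by
\[
\logit\tilde\lambda_i=\logit\lambda_i-b(\lambda_i)/d^2+\epsilon,
\]
where $\epsilon$ is the unique number for which $\sum_i\tilde\lambda_i=n$. A common shift does not change the ranking, so the updated design is Pareto sampling with targets $\tilde\lambda_i$. By monotonicity $|\epsilon|\le\max_i|b(\lambda_i)|/d^2$, and thus
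\[
\tilde\lambda_i-\lambda_i=v_i\{\epsilon-b(\lambda_i)/d^2+O(d^{-4})\}.
\]
Equations \eqref{eq:b} and \eqref{eq:vmom} give $\sum_iv_ib(\lambda_i)=d\,\E b(\Lambda)=0$. Summing the last display over $i$ shows that $\epsilon=O(d^{-4})$.

For bounded $d\ge1$, the claim now follows from Theorem~\ref{thm:bound}. For large $d$, passing from $\lambda$ to $\tilde\lambda$ changes each $v_i$ and $d$ by a factor $1+O(d^{-2})$, and changes $b(\lambda_i)$ by $O(d^{-2})$. Theorem~\ref{thm:sharp}(a), applied to $\tilde\lambda$, gives
\[
\tilde\pi_i=\tilde\lambda_i+v_i\{b(\lambda_i)/d^2+O(d^{-3})\}=\lambda_i+O(v_id^{-3}),
\]
as required. \qed

\setcounter{equation}{0}
\renewcommand{\theequation}{E.\arabic{equation}}
\section*{Appendix E - Proof of Theorem~\ref{thm:shape}}

Constants in this appendix may depend on $G$, $a$, $a'$ and $\alpha$. Let units $i$ and $j$ have targets $a$ and $a'$, and define
\[
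\psi_i=\frac{p_i-a}{\varphi(a)},\qquad \psi_j=\frac{p_j-a'}{\varphi(a')} .
\]
These functions are bounded and nondecreasing. Near zero,
\[
\psi_i(t)=t+\tfrac12\varphi'(a)t^2+o(t^2),\qquad
\psi_j(t)=t+\tfrac12\varphi'(a')t^2+o(t^2).
\]
By \eqref{eq:loo},
\begin{equation}\label{eq:split}
\frac{\pi_a-a}{\varphi(a)}-\frac{\pi_{a'}-a'}{\varphi(a')}
=\big\{\E\psi_i(T_i)-\E\psi_i(T_j)\big\}+\E(\psi_i-\psi_j)(T_j).
\end{equation}

Let $W_t$ count the units $k\ne i,j$ with $Q_k\le t$. It is a sum of two independent binomial variables. For fixed $u$ and $t=u/\sqrt N$, its mean is $n+Au\sqrt N+o(\sqrt N)$ and its variance is $N\delta+o(N)$. The central and local limit theorems for sums of Bernoulli variables give
\[
\sqrt N\,T_j\Rightarrow\mathcal N(0,\delta/A^2),\qquad
\sqrt N\,\Prob(W_{u/\sqrt N}=n-1)\to(2\pi\delta)^{-1/2}e^{-A^2u^2/(2\delta)} .
\]

To justify taking expectations, fix a small $\eta>0$. On $|t|\le\eta$, the mean of $W_t$ differs from $n-1$ by at least $c_1N|t|-2$ for some $c_1>0$. Hoeffding's inequality \cite{Hoeffding} therefore gives
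\[
\Prob(|T_j|>|t|)\le Ce^{-c_2Nt^2},\qquad
\Prob(W_t=n-1)\le CN^{-1/2}e^{-c_2Nt^2}.
\]
For the second bound, one of the two binomial variables must deviate from its mean by at least half of the total deviation, while the other takes any given value with probability $O(N^{-1/2})$. By monotonicity in $t$, both probabilities are exponentially small in $N$, uniformly on $|t|>\eta$.

It follows that
\[
N\,\E(\psi_i-\psi_j)(T_j)\to\frac{\delta}{2A^2}\{\varphi'(a)-\varphi'(a')\}.
\]
Next, $\Prob(T_i>t)=\Prob(W_t\le n-1)-p_j(t)\Prob(W_t=n-1)$, and the same holds with $i$ and $j$ interchanged. Since $\psi_i'(0)=1$, dominated convergence yields
\[
N\big\{\E\psi_i(T_i)-\E\psi_i(T_j)\big\}
=N\int\{p_i(t)-p_j(t)\}\,\Prob(W_t=n-1)\,d\psi_i(t)\to\frac{a-a'}A .
\]
Thus $N$ times the left side of \eqref{eq:split} converges to $A^{-1}$ times the bracket in \eqref{eq:shape}. The errors of all $N$ units sum to zero, so this left side equals
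\[
(\pi_a-a)\,\frac{A+o(1)}{(1-\alpha)\varphi(a)\varphi(a')} .
\]
This proves \eqref{eq:shape}.

If $\varphi$ is a multiple of $v$, the bracket vanishes. Conversely, suppose that it vanishes for all $\alpha$. Since $a\ne a'$, the ratio $\delta/A$ cannot depend on $\alpha$, and hence $\varphi(a)/v(a)=\varphi(a')/v(a')$. If this holds for all rational $a$ and $a'$, continuity shows that $\varphi=\kappa v$ for a constant $\kappa>0$. Then $G'=\kappa G(1-G)$, so $G$ is logistic up to an affine change of argument. \qed

\end{document}
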